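\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hol}{\mathcal H(\mathbb D)}
\newcommand{\hg}{\mathcal H_g}
\newcommand{\om}{\omega}
\newcommand{\ho}{\widehat\omega}
\newcommand{\hv}{\widehat v}
\newcommand{\Mp}{\mathcal M_p}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Dh}{\widehat{\mathcal D}}
\newcommand{\Dc}{\check{\mathcal D}}
\newcommand{\Nn}{\mathcal N}
\newcommand{\HL}{\mathsf M}
\newcommand{\vp}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\begin{document}
\title[Generalized Hilbert operators and radial weights]{Generalized Hilbert operators between Bergman spaces with arbitrary radial weights}
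\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pel\'aez and R\"atty\"a described the symbols $g$ for which
\[
\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt
\]
is bounded from $A^p_\om$ to $A^q_\om$, for $1<p,q<\infty$ and a regular weight $\om$ satisfying a Muckenhoupt type condition. We describe the bounded operators $\hg:A^p_\om\to A^q_\nu$ for $1<p<\infty$, $0<q<\infty$ and two arbitrary radial weights, assuming only that the integral exists on $A^p_\om$. The description reduces to an explicit growth condition on the dilations of $g'$ if $q=2$, if $p\le\min\{2,q\}$, or if the moments of $\nu$ are uniformly log-convex, and this list is best possible. We also find all radial weights for which the bounded operators $\hg$ on $A^p_\om$ correspond exactly to the mean Lipschitz space $\Lambda(p,\frac1p)$. For rapidly increasing weights this correspondence, which Pel\'aez and R\"atty\"a expected, holds if $p\le2$ and always fails if $p>2$. In the latter case we find the weighted mean Lipschitz condition that replaces it.
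\end{abstract}
\maketitle

\section{Introduction}

Write $\Hol$ for the set of analytic functions on the unit disc $\D$, and $M_p(r,f)$ for the $L^p$-mean of $f$ on the circle $|z|=r$, with $M_p(1,f)=\|f\|_{H^p}$. By a \emph{radial weight} we mean a finite positive Borel measure $\om$ on $[0,1]$ whose support contains $1$. For $0<p<\infty$, the \emph{weighted Bergman space} $A^p_\om$ is defined by
\[
\|f\|^p_{A^p_\om}=\int_{[0,1]}M_p^p(r,f)\,d\om(r)<\infty,\qquad f\in\Hol .
\]
For $d\om=\om(r)\,dr$ this is the usual space with an equivalent norm, and the point mass $\delta_1$ gives the Hardy space $H^p$.

The \emph{generalized Hilbert operator} with symbol $g\in\Hol$ is
\[
\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt .
\]
For $g(z)=\log\frac1{1-z}$ it is the operator $\mathcal H$ induced by the Hilbert matrix. Galanopoulos, Girela, Pel\'aez and Siskakis \cite{GGPS} proved that $\hg$ is bounded on $H^p$, $1<p\le2$, or on the standard Bergman space $A^p_\alpha$, $-1<\alpha<p-2$, exactly when $g$ belongs to the mean Lipschitz space $\Lambda(p,\frac1p)$, that is,
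\[
\sup_{0<r<1}(1-r)^{p-1}M_p^p(r,g')<\infty .
\]
Pel\'aez and R\"atty\"a \cite[Theorem~1]{PR} characterized the boundedness of $\hg:A^p_\om\to A^q_\om$ for $1<p,q<\infty$ when $\om$ is regular and belongs to a Muckenhoupt type class $\Mp$. For $q=p$ the answer is again $\Lambda(p,\frac1p)$. At the end of \cite{PR} they suggested that this should persist for sufficiently smooth rapidly increasing weights.

Pel\'aez and Seco \cite{PS} later treated Hilbert spaces of Dirichlet type with doubling weights, under two Muckenhoupt type conditions. Further results on classical spaces are in \cite{Bl,GG}. Norrbo \cite{No} studied logarithmic perturbations of the weight $(1-r)^{p-2}$, which lie outside $\Mp$, and left an endpoint case for $\mathcal H$ as a conjecture. For Hardy spaces with $p>2$, Guo and Tang \cite{GT} showed that $g\in\Lambda(p,\frac1p)$ is not sufficient for boundedness on $H^p$. Norrbo, Pel\'aez and Wu \cite{NPW} settled the case $H^p\to H^2$ and the case of lacunary symbols, and Ma \cite{Ma} characterized boundedness on $H^p$ by vector-valued inequalities and factorizations for the dyadic blocks of $g'$.

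The purpose of this paper is to remove the hypotheses on the weight from \cite[Theorem~1]{PR}. We allow two unrelated radial weights, with no regularity, doubling or Muckenhoupt condition, and every target exponent $0<q<\infty$. Two observations make this possible. First, if $\om$ is measured by its moments instead of its tails, then the lack of doubling only costs a bounded shift of dyadic scales, and $\hg$ is insensitive to such shifts. Second, the dyadic blocks of a function in $A^q_\nu$ are concentrated on nearly disjoint annuli exactly when the moments of $\nu$ are uniformly log-convex. This property decides whether a growth condition of the type found in \cite{PR} describes the bounded operators.

\section{Preliminaries and main results}

We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the exponents and the weights, and $a\asymp b$ if $a\lesssim b\lesssim a$. We put $p'=\frac p{p-1}$, $x_+=\max\{x,0\}$, $F_r(z)=F(rz)$ and $r_j=1-2^{-j}$. The unit circle is $\T$, and $L^q_\nu$ is the Lebesgue space of functions of $re^{i\theta}\in\overline\D$ with respect to $d\nu(r)\frac{d\theta}{2\pi}$. The tails and the moments of $\om$ are
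\[
\ho(r)=\om([r,1]),\qquad \om_x=\int_{[0,1]}r^x\,d\om(r).
\]

As in \cite{PR2}, $\om\in\Dh$ if $\ho(r)\lesssim\ho(\frac{1+r}2)$, and $\om\in\Dc$ if $\ho(r)\ge C\ho(1-\frac{1-r}K)$ for some $C,K>1$ and all $0\le r<1$. We set $\mathcal D=\Dh\cap\Dc$. A positive continuous weight function is \emph{regular} if $\ho(r)\asymp(1-r)\om(r)$, and \emph{rapidly increasing} if $\ho(r)/((1-r)\om(r))\to\infty$ as $r\to1^-$. Regular weights belong to $\mathcal D$. For $1<p<\infty$, we write $\om\in\Mp$ if
\[
\int_r^1\ho(t)^{-\frac1{p-1}}\,dt\lesssim(1-r)\,\ho(r)^{-\frac1{p-1}},\qquad0\le r<1 .
\]
By \cite[Lemma~7]{PR}, this is the Muckenhoupt type condition of that paper.

We need one more class. We write $\nu\in\Sc$ if there are $C,K>1$ such that
\begin{equation}\label{S}
\nu_x\,\nu_{Kx}\ge C\,\big(\nu_{\frac{K+1}2x}\big)^2,\qquad x\ge1 .
\end{equation}
With $C=1$ this is the Cauchy--Schwarz inequality. The class $\Sc$ contains $\mathcal D$ and the exponential weights; see Lemma~\ref{weights} and Section~\ref{examples}.

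Given $1<p<\infty$ and $\om$, let
\[
v(t)=\big(\om_{\frac1{1-t}}\big)^{-\frac1{p-1}},\qquad\hv(r)=\int_r^1v(t)\,dt .
\]
We call $\om$ \emph{$p$-admissible} if $\hv(0)<\infty$. By Proposition~\ref{welldefined}, this says precisely that every $f\in A^p_\om$ is integrable on $[0,1)$, so it is no restriction on the problem. For $g\in\Hol$ and $0<s<\infty$, set
\begin{gather*}
\Phi_g(r)=\hv(r)^{\frac1{p'}}\,\|(g')_r\|_{A^q_\nu},\\
B_\infty(g)=\sup_{0<r<1}\Phi_g(r),\qquad
B_s(g)=\bigg(\int_0^1\Phi_g(r)^s\,\frac{v(r)}{\hv(r)}\,dr\bigg)^{1/s}.
\end{gather*}
These quantities have the shape of the classical constants in weighted Hardy inequalities \cite[Section~1.3]{Maz}. Our main result is the following.

\begin{theorem}\label{main}
Let $1<p<\infty$, $0<q<\infty$, $\frac1s=(\frac1q-\frac1p)_+$, and let $\nu$ be a radial weight. Consider the condition
\begin{equation}\label{H}
\nu\in\Sc,\qquad\text{or}\qquad q=2,\qquad\text{or}\qquad p\le\min\{2,q\}.
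\end{equation}
\begin{itemize}
\item[\rm(i)] Assume \eqref{H}, and let $\om$ be any $p$-admissible radial weight. Then $\hg:A^p_\om\to A^q_\nu$ is bounded if and only if $B_s(g)<\infty$, and $\|\hg\|\asymp B_s(g)$.
\item[\rm(ii)] Assume that \eqref{H} fails, and let $\om\in\Mp$. If $q>2$, then $B_s(g)<\infty$ is necessary but not sufficient for boundedness. If $q<2$, it is sufficient but not necessary.
\end{itemize}
\end{theorem}

The setting of \cite[Theorem~1]{PR} is the case of (i) in which $q>1$ and $\om=\nu$ is regular and in $\Mp$. The case $\om=\nu=\delta_1$, $q=2$ is due to \cite{NPW}.

The next theorem needs no hypothesis such as \eqref{H}, at the price of a less explicit condition. Fix a nonnegative $\vp\in C^\infty(\mathbb R)$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbb Z}\vp(2^{-j}y)=1$ for $y>0$. For $j\ge0$ and $F(z)=\sum_kc_kz^k$, let
\[
\vp_j(x)=\vp(2^{-j}(x+1)),\qquad\Delta_jF(z)=\sum_k\vp_j(k)c_kz^k .
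\]
For a $p$-admissible weight $\om$ and integers $j,k,n\ge0$, put
\[
d_k=2^{-k}(\om_{2^k})^{-\frac1{p-1}},\quad D_j=\sum_{k\ge j}d_k,\quad
J_n=\{j:2^{-n-1}D_0<D_j\le2^{-n}D_0\},
\]
and define
\[
u_n=\bigg(\sum_{j\in J_n}D_j^{2/p'}|\Delta_jg'|^2\bigg)^{1/2},\qquad
\Nn(g)=\sup_{\|a\|_{\ell^p}\le1}\bigg\|\Big(\sum_{n\ge0}a_n^2u_n^2\Big)^{1/2}\bigg\|_{L^q_\nu}.
\]
Here and below, $a$ runs over finitely supported nonnegative sequences.

\begin{theorem}\label{general}
Let $1<p<\infty$ and $0<q<\infty$, and let $\om,\nu$ be radial weights with $\om$ $p$-admissible. Then $\hg:A^p_\om\to A^q_\nu$ is bounded if and only if $\Nn(g)<\infty$. Moreover, $\|\hg\|\asymp\Nn(g)$, with constants independent of the weights.
\end{theorem}

For $\om=\nu=\delta_1$ and $q=p$ this is the dyadic reduction of Ma \cite[Section~3]{Ma}. As in \cite{GGPS,PR,Ma}, the proof treats the moments of $f$ as a coefficient multiplier and inverts this multiplier for positive test functions. The passage from Theorem~\ref{general} to Theorem~\ref{main} rests on the estimates behind the following decomposition theorem.

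\begin{theorem}\label{dec}
Let $0<q<\infty$, $q\ne2$, and let $\nu$ be a radial weight. Then
\[
\|F\|^q_{A^q_\nu}\asymp\sum_{j\ge0}\|\Delta_jF\|^q_{A^q_\nu},\qquad F\in\Hol,
\]
if and only if $\nu\in\Sc$.
\end{theorem}

Finally, we consider one weight and one exponent. Let $X^p_\om$ be the set of $g\in\Hol$ for which $\hg$ is bounded on $A^p_\om$.

\begin{theorem}\label{one}
Let $1<p<\infty$ and let $\om$ be a $p$-admissible radial weight.
\begin{itemize}
\item[\rm(i)] $X^p_\om\subset\Lambda(p,\frac1p)$. Equality holds if and only if $\om\in\Mp$ and, in addition, $p\le2$ or $\om\in\Dc$.
\item[\rm(ii)] Let $p>2$ and $\om\in\Mp$. Then $g\in X^p_\om$ if and only if there is a Borel function $h:[0,1)\times\T\to(0,\infty)$ such that
\begin{equation}\label{h1}
\sup_{0\le r<1,\ \zeta\in\T}\ \frac1{\ho(r)}\int_r^1h(t,\zeta)\,\frac{\ho(t)}{1-t}\,dt<\infty
\end{equation}
and
\begin{equation}\label{h2}
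\sup_{0\le r<1}\ (1-r)^{p-1}\int_\T|g'(r\zeta)|^p\,h(r,\zeta)^{1-\frac p2}\,|d\zeta|<\infty .
\end{equation}
\end{itemize}
\end{theorem}

If $\om\in\Dc$, then $h\equiv1$ satisfies \eqref{h1}, and \eqref{h2} is the usual mean Lipschitz condition. Part (ii) includes $H^p$, where it is a block-free form of the factorization in \cite[Section~4]{Ma}.

A rapidly increasing weight satisfies $\ho(r)\le C_\beta(\frac{1-r}{1-t})^\beta\ho(t)$ for $r\le t<1$ and every $\beta>0$ \cite[Lemma~A]{PR}. Hence it belongs to every $\Mp$ and not to $\Dc$, and we obtain the answer to the question raised in \cite{PR}.

\begin{corollary}
Let $\om$ be rapidly increasing. If $1<p\le2$, then $X^p_\om=\Lambda(p,\frac1p)$. If $2<p<\infty$, then $X^p_\om$ is a proper subset of $\Lambda(p,\frac1p)$, described by \eqref{h1} and \eqref{h2}.
\end{corollary}

Section~\ref{hadamard} collects multiplier estimates, and Section~\ref{decomposition} contains the results on weights and the proof of Theorem~\ref{dec}. Theorems~\ref{general}, \ref{main} and \ref{one} are proved in Sections~\ref{pfgeneral}, \ref{pfmain} and \ref{pfone}. Compactness is treated in Section~\ref{compact}. Section~\ref{further} discusses admissibility and examples, and proves the conjecture of \cite{No}.

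\section{Background on smooth multipliers}\label{hadamard}

For a function $\lambda$ on $[0,\infty)$ and $F(z)=\sum c_kz^k$, write $(\lambda*F)(z)=\sum\lambda(k)c_kz^k$. We use the Mikhlin--H\"ormander theorem for Hardy spaces. For $q>1$ it follows from the Marcinkiewicz theorem \cite[Chapter~XV]{Zy}; for $q\le1$ see \cite{St} and \cite[Chapter~3]{ST}.

\begin{lettertheorem}\label{mikhlin}
For $0<q<\infty$ there are $N=N(q)$ and $C=C(q)$ with the following property. If $\lambda\in C^\infty[0,\infty)$ and $|\lambda^{(i)}(x)|\le(1+x)^{-i}$ for $0\le i\le N$, then $\|\lambda*F\|_{H^q}\le C\|F\|_{H^q}$ for all $F\in H^q$.
\end{lettertheorem}

Since $(\lambda*F)_r=\lambda*F_r$, the same inequality holds in every $A^q_\nu$.

Let $n_j=\lfloor2^{j-1}\rfloor$. We have $F=\sum_j\Delta_jF$, the spectrum of $\Delta_jF$ lies in $[n_j,2^{j+1}]$, and $z^{2^j-1}$ is fixed by $\Delta_j$ and annihilated by the other $\Delta_k$. Put $\widetilde\vp_j=\vp_{j-1}+\vp_j+\vp_{j+1}$, with $\vp_{-1}=0$, and
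\[
\Omega_j=\{x\ge0:2^{j-2}\le x+1\le2^{j+2}\}.
\]
On $[0,\infty)$ the function $\widetilde\vp_j$ vanishes off $\Omega_j$. Moreover, $\widetilde\vp_j\vp_j=\vp_j$, and $\widetilde\vp_j\vp_k=0$ if $|j-k|\ge3$.

\begin{lemma}\label{square}
Let $0<q<\infty$ and $y_j\ge0$, and let $\lambda_j\in C^\infty[0,\infty)$ satisfy $|\lambda_j^{(i)}|\le2^{-ij}y_j$ on $\Omega_j$ for $0\le i\le N$. The following hold for every radial weight $\nu$ and $F\in\Hol$, with constants depending only on $q$ and $\vp$.
\begin{itemize}
\item[\rm(i)] $\big\|\sum_j\lambda_j*\Delta_jF\big\|_{A^q_\nu}\lesssim\big\|(\sum_jy_j^2|\Delta_jF|^2)^{1/2}\big\|_{L^q_\nu}$.
\item[\rm(ii)] $\big\|(\sum_j|\lambda_j*\Delta_jF|^2)^{1/2}\big\|_{L^q_\nu}\lesssim(\sup_jy_j)\,\|F\|_{A^q_\nu}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Fatou's lemma we may restrict $j$ to a finite set on which $y_j>0$. Let $\epsilon_j$ be independent random signs. For (ii), apply Theorem~\ref{mikhlin} to $\sum\epsilon_j\lambda_j\vp_j$, take $q$-th powers, and average by Khinchin's inequality. For (i), we may also assume that all $j$ are congruent modulo $3$. Then the multiplier $\sum\epsilon_jy_j^{-1}\lambda_j\widetilde\vp_j$ sends $\sum\epsilon_jy_j\Delta_jF$ to $\sum\lambda_j*\Delta_jF$. Apply Theorem~\ref{mikhlin} and average again.
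\end{proof}

Let $\HL$ be the Hardy--Littlewood maximal operator on $\T$, let $\star$ denote convolution on $\T$, and let $\mathcal K_j(e^{i\theta})=2^j(1+2^j|\theta|)^{-2}$ for $|\theta|\le\pi$. Recall that $\mathcal K_j\star|\psi|\lesssim\HL\psi$.

\begin{lemma}\label{kernel}
For $F\in\Hol$, $j\ge0$ and $\zeta\in\T$,
\begin{itemize}
\item[\rm(i)] $|\Delta_jF(\zeta)|\lesssim(\mathcal K_j\star|F_t|)(\zeta)$ if $r_{j+1}\le t<1$;
\item[\rm(ii)] $|\Delta_jF(\zeta)|\lesssim\HL((\Delta_jF)_t)(\zeta)$ if $r_{j+1}\le t\le1$;
\item[\rm(iii)] $|\Delta_jF(t\zeta)|\lesssim t^{n_j}\HL(\Delta_jF)(\zeta)$ if $0\le t\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\ge r_{j+1}$, the $i$-th derivatives of $t^{-x}\vp_j(x)$ and $t^{-x}\widetilde\vp_j(x)$ are $O(2^{-ij})$. The trivial estimate and two summations by parts show that the kernels of these multipliers are $O(\mathcal K_j)$. The first multiplier sends $F_t$ to $\Delta_jF$, and the second sends $(\Delta_jF)_t$ to $\Delta_jF$. This gives (i) and (ii). For (iii), write the polynomial $z^{-n_j}\Delta_jF$ as a Poisson integral.
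\end{proof}

\section{Decomposition theorems}\label{decomposition}

\subsection{Preliminaries on weights}

\begin{lemma}\label{blocks}
Let $1<p<\infty$ and let $\om$ be a radial weight. Then $D_{j+1}\ge\frac12D_j$ and $\frac12D_j\le\hv(r_j)\le D_j$. If $\om$ is $p$-admissible, then $J_0,J_1,\dots$ are consecutive nonempty finite intervals of integers, and
\begin{equation}\label{mass}
\sum_{k\in J_n}d_k\le2^{-n}D_0,\qquad\sum_{k\in J_{n+1}\cup J_{n+2}}d_k\ge2^{-n-3}D_0 .
\end{equation}
In particular, $j-k\ge n-m$ whenever $j\in J_n$, $k\in J_m$ and $n>m$.
\end{lemma}

\begin{proof}
The moments are nonincreasing. Hence $d_{k+1}\ge\frac12d_k$ and $\frac12d_k\le\int_{r_k}^{r_{k+1}}v\le d_{k+1}$, and summation gives the first two claims. If $D_0<\infty$, then $D_j$ decreases to $0$, and the first $j$ with $D_j\le2^{-n}D_0$ belongs to $J_n$. The first sum in \eqref{mass} is at most $D_{\min J_n}$. The second equals $D_{\min J_{n+1}}-D_{\min J_{n+3}}\ge(2^{-n-2}-2^{-n-3})D_0$.
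\end{proof}

Part (i) of the next lemma is well known for weight functions; see \cite{PR2}. We include the argument because we allow measures.

\begin{lemma}\label{weights}
Let $\om$ be a radial weight and $1<p<\infty$.
\begin{itemize}
\item[\rm(i)] $\om\in\Dh$ if and only if $\om_x\lesssim\om_{2x}$ for $x\ge1$. In that case $\om_x\asymp\ho(1-\frac1x)$ for $x\ge1$.
\item[\rm(ii)] $\om\in\Mp$ if and only if $D_j\lesssim d_j$. In that case $\om$ is $p$-admissible, $\om\in\Dh$, $\sup_n\#J_n<\infty$, and $D_j^{1/p'}\asymp2^{-j/p'}\ho(r_j)^{-1/p}$.
\item[\rm(iii)] $\Dh\cap\Sc=\mathcal D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We always have $\ho(1-\frac1x)\lesssim\om_x$, so it suffices to deduce the reverse inequality from either doubling condition. If $\om\in\Dh$ with constant $C$, splitting $[0,1]$ at the points $1-2^k/x$ gives
\[
\om_x\le\ho\big(1-\tfrac1x\big)\Big(1+\sum_{k\ge0}C^{k+1}e^{-2^k}\Big).
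\]
If $\om_x\le C\om_{2x}$, choose $A\ge1$ with $Ce^{-A}\le\frac12$. From $\om_{2Ax}\le\ho(1-\frac1x)+e^{-A}\om_{Ax}$ we get $\om_x\lesssim\om_{2Ax}\le2\ho(1-\frac1x)$.

(ii) Restricting the integral in the definition of $\Mp$ to $[\frac{1+r}2,1)$ shows that $\Mp\subset\Dh$. The condition $D_j\lesssim d_j$ gives $d_{j+1}\lesssim d_j$, and so it also implies $\om\in\Dh$, by (i). For $\om\in\Dh$ we have $v\asymp\ho^{-1/(p-1)}$, and the two conditions are equivalent by Lemma~\ref{blocks}. They give $D_j\asymp d_j$ and $D_{j+1}\le cD_j$ for some $c<1$, which proves the remaining claims.

(iii) Let $\om\in\Dh$. By (i) and iteration, $\om\in\Dc$ if and only if
\begin{equation}\label{reverse}
\inf_{x\ge1}\om_x/\om_{Kx}\to\infty,\qquad K\to\infty .
\end{equation}
Condition \eqref{S} implies $\om_x\ge C\om_{Kx}$, and hence \eqref{reverse}. Conversely, $\om_{(K+1)x/2}\lesssim\om_{Kx}$ uniformly in $K>1$, so \eqref{reverse} implies \eqref{S} for large $K$.
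\end{proof}

\subsection{Concentration of dyadic blocks}

Block decompositions of weighted norms go back to \cite{MP}; see \cite{Lu,PR} for blocks adapted to the weight. Here the blocks are fixed, and we locate their mass by a Chernoff bound.

\begin{proposition}\label{disjoint}
Let $\nu\in\Sc$ and $0<q<\infty$, and let $P_j$ be polynomials with spectrum in $[n_j,2^{j+1}]$. Then
\[
\Big\|\sum_j|P_j|\Big\|^q_{L^q_\nu}\lesssim\sum_j\|P_j\|^q_{A^q_\nu}\lesssim\Big\|\sup_j|P_j|\Big\|^q_{L^q_\nu}.
\]
\end{proposition}

\begin{proof}
The function $L(x)=\log\nu_x$ is smooth, convex and nonincreasing on $(0,\infty)$. Thus $\kappa=-L'$ is nonnegative and nonincreasing, and
\[
L(x)+L(Kx)-2L\big(\tfrac{K+1}2x\big)\le\tfrac{K-1}2\,x\,\big(\kappa(x)-\kappa(Kx)\big).
\]
By \eqref{S}, there is therefore $\delta>0$ such that
\begin{equation}\label{kappa}
\kappa(x)-\kappa(Kx)\ge\delta/x,\qquad x\ge1 .
\end{equation}
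Let $R_0=0$ and $R_i=e^{-\kappa(2^i)}$ for $i\ge1$. For $P_j\ne0$, let $\pi_j$ be the probability measure proportional to $M_q^q(r,P_j)\,d\nu(r)$. We claim that
\begin{equation}\label{tails}
\pi_j([R_i,1])\lesssim2^{-\delta(i-j)},\qquad\pi_j([0,R_i))\lesssim2^{-\delta(j-i)},\qquad i\ge1 .
\end{equation}
Write $x=2^i$ and $R=R_i$.

For the first estimate, let $y=\max\{q,1\}2^{j+1}$. We may assume $Ky\le x$, since otherwise the estimate is trivial. The function $r^{-y}M_q^q(r,P_j)$ is nonincreasing because $\deg P_j\le2^{j+1}$. Comparing it with its value at $R$ on both sides of $R$, we get
\begin{align*}
\pi_j([R,1])&\le\frac1{\nu_y}\int_{[R,1]}r^y\,d\nu\le R^{y-x}\frac{\nu_x}{\nu_y}\\
&=\exp\Big(-\int_y^x(\kappa(t)-\kappa(x))\,dt\Big)\le\Big(\frac{Ky}x\Big)^\delta .
\end{align*}
The last step uses $\kappa(t)-\kappa(x)\ge\delta/t$ for $y\le t\le x/K$, which follows from \eqref{kappa}.

For the second estimate, let $y=qn_j$. We may assume $y\ge2Kx$. Now $r^{-y}M_q^q(r,P_j)$ is nondecreasing, and $\kappa(x)-\kappa(t)\ge\delta/x$ for $t\ge Kx$. In the same way,
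\[
\pi_j([0,R))\le R^{y-x}\frac{\nu_x}{\nu_y}=\exp\Big(-\int_x^y(\kappa(x)-\kappa(t))\,dt\Big)\le e^{-\frac{\delta y}{2x}}\lesssim\Big(\frac xy\Big)^\delta .
\]
This proves \eqref{tails}.

The intervals $E_i=[R_i,R_{i+1})$, $i\ge0$, are disjoint. They cover $[0,1]$ up to a $\nu$-null set, by \eqref{tails} for the polynomial $P_0=1$. Also $\pi_j(E_i)\lesssim2^{-\delta|i-j|}$. For $|z|\in E_i$ we use
\[
\Big(\sum_j|P_j(z)|\Big)^q\lesssim\sup_j2^{\delta|i-j|/2}|P_j(z)|^q\le\sum_j2^{\delta|i-j|/2}|P_j(z)|^q .
\]
Integrating and summing over $i$ gives the first inequality of the proposition. For the second, choose $i_0$ such that $\sum_{i:|i-j|\le i_0}\pi_j(E_i)\ge\frac12$ for all $j$. Then
\begin{align*}
\sum_j\|P_j\|^q_{A^q_\nu}&\le2\sum_i\sum_{j:|j-i|\le i_0}\int_{E_i}M_q^q(r,P_j)\,d\nu\\
&\le2(2i_0+1)\Big\|\sup_j|P_j|\Big\|^q_{L^q_\nu}.\qedhere
\end{align*}
\end{proof}

Outside $\Sc$, arbitrarily many dyadic monomials have almost the same modulus. Let
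\[
e_j(z)=\big(\nu_{q(2^j-1)}\big)^{-1/q}z^{2^j-1},\qquad\text{so that}\quad\|e_j\|_{A^q_\nu}=1 .
\]

\begin{lemma}\label{overlap}
Let $\nu\notin\Sc$ and $0<q<\infty$. For every $M$ there is a set $I$ of $M$ consecutive positive integers such that
\[
\Big\|\min_{j\in I}|e_j|\Big\|^q_{L^q_\nu}\ge\tfrac12,\qquad\Big\|\max_{j\in I}|e_j|\Big\|^q_{L^q_\nu}\le2 .
\]
Consequently, $\|(\sum_{j\in I}a_j^2|e_j|^2)^{1/2}\|_{L^q_\nu}\asymp(\sum_{j\in I}a_j^2)^{1/2}$, uniformly in $M$.
\end{lemma}

\begin{proof}
Let $\psi_y(r)=r^y/\nu_y$. Choose $K$ so large that each interval $[x,Kx]$ with $x\ge1$ contains $q(2^j-1)$ for $M$ consecutive values of $j$. Since $\nu\notin\Sc$, the integral $\int\sqrt{\psi_x\psi_{Kx}}\,d\nu$ is arbitrarily close to $1$ for suitable $x\ge1$. Then $\sqrt{\psi_x}-\sqrt{\psi_{Kx}}$ is small in $L^2(\nu)$, and so $\psi_x-\psi_{Kx}$ is small in $L^1(\nu)$. Fix $x$ such that $\psi=\min\{\psi_x,\psi_{Kx}\}$ has integral at least $1-\frac1{2M}$, and let $I$ be a corresponding set of indices.

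For $r>0$, the function $\log\psi_y(r)$ is concave in $y$. Hence $|e_j|^q\ge\psi$ for $j\in I$, which gives the first inequality. The second follows by integrating $\max_{I}|e_j|^q\le\psi+\sum_{I}(|e_j|^q-\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}]
Lemma~\ref{square} with $\lambda_j=1$ gives $\|F\|_{A^q_\nu}\asymp\|(\sum|\Delta_jF|^2)^{1/2}\|_{L^q_\nu}$. If $\nu\in\Sc$, apply Proposition~\ref{disjoint}. If $\nu\notin\Sc$, take $F=\sum_{j\in I}e_j$ with $I$ as in Lemma~\ref{overlap}. Then $\|F\|^q_{A^q_\nu}\asymp M^{q/2}$, whereas $\sum\|\Delta_jF\|^q_{A^q_\nu}=M$.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{pfgeneral}

The constants in this section do not depend on the weights. From now on, $\eta=\min\{\frac1p,\frac1{p'}\}$. We often use that convolution with $(2^{-\eta|n|})_{n\in\mathbb Z}$ is bounded on $\ell^p$. If $f\in\Hol$ is integrable on $[0,1)$, then
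\[
\hg(f)=\mu_f*g',\qquad\text{where}\quad\mu_f(x)=\int_0^1t^xf(t)\,dt .
\]

\subsection{Sufficiency}

\begin{lemma}\label{moments}
Let $\om$ be $p$-admissible and $f\in A^p_\om$. There is a nonnegative sequence $\alpha$ with $\|\alpha\|_{\ell^p}\lesssim\|f\|_{A^p_\om}$ such that, for each $i\ge0$,
\[
\int_0^1t^x|\log t|^i|f(t)|\,dt\le C(i,p)\,2^{-ij}D_j^{1/p'}\alpha_n,\qquad x\in\Omega_j,\quad j\in J_n .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{kernel}(i), $\|\Delta_kF\|_{H^\infty}\lesssim M_\infty(t,F)$ for $r_{k+1}\le t\le r_{k+2}$. The Hardy--Littlewood inequality \cite[Theorem~5.11]{Du} therefore gives
\[
\sum_k2^{-k}\|\Delta_kF\|^p_{H^\infty}\lesssim\int_0^1M_\infty^p(t,F)\,dt\lesssim\|F\|^p_{H^p}.
\]
Let $\beta_k=\|\Delta_kf\|_{H^\infty}$, and fix an integer $k_0$ with $2^{k_0}\ge2p$. Take $F=f_r$, use $\|\Delta_kf_r\|_{H^\infty}\ge r^{2^{k+1}}\beta_k$, and integrate with respect to $\om$. This yields
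\[
\sum_k2^{-k}\om_{2^{k+k_0}}\beta_k^p\lesssim\|f\|^p_{A^p_\om}.
\]
Define $b$ by $d_{k+k_0}^{1/p'}b_{k+k_0}=2^{-k}\beta_k$ for $k\ge0$, and $b_k=0$ for $k<k_0$. The last inequality says that $\|b\|_{\ell^p}\lesssim\|f\|_{A^p_\om}$. The shift by $k_0$ is what replaces a doubling hypothesis.

Since $|f(t)|\le\sum_k\beta_kt^{n_k}$, for $x\in\Omega_j$ we have
\begin{align*}
\int_0^1t^x|\log t|^i|f(t)|\,dt&\le\sum_k\frac{i!\,\beta_k}{(x+1+n_k)^{i+1}}\lesssim2^{-ij}\sum_k\frac{\beta_k}{2^j+2^k}\\
&\le2^{-ij}\sum_k\min\{1,2^{k-j}\}\,d_k^{1/p'}b_k .
\end{align*}
Let $j\in J_n$. By Lemma~\ref{blocks} and H\"older's inequality, the part of the last sum with $k\in J_m$ is at most
\[
\min\{1,2^{m-n}\}(2^{-m}D_0)^{1/p'}\|b\chi_{J_m}\|_{\ell^p}\lesssim D_j^{1/p'}2^{-\eta|m-n|}\|b\chi_{J_m}\|_{\ell^p}.
\]
It remains to set $\alpha_n=\sum_m2^{-\eta|m-n|}\|b\chi_{J_m}\|_{\ell^p}$.
\end{proof}

The lemma bounds the derivatives of $\mu_f$ on $\Omega_j$. Lemma~\ref{square}(i), with $\lambda_j=\mu_f$ and $F=g'$, and monotone convergence now give
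\[
\|\hg(f)\|_{A^q_\nu}\lesssim\Big\|\Big(\sum_n\alpha_n^2u_n^2\Big)^{1/2}\Big\|_{L^q_\nu}\lesssim\Nn(g)\,\|f\|_{A^p_\om}.
\]

\subsection{Test functions}

Let $T_k(z)=\sum_{2^k\le l<2^{k+1}}z^l$. Summing the geometric series gives
\begin{equation}\label{dirichlet}
|T_k(re^{i\theta})|\lesssim r^{2^k}\min\{2^k,|\theta|^{-1}\},\qquad0\le r\le1,\quad|\theta|\le\pi .
\end{equation}

\begin{lemma}\label{test}
Let $1<p<\infty$, let $\om$ be any radial weight, and let $b\in\ell^p$ be nonnegative. Then $f_b=\sum_kd_k^{1/p'}b_kT_k$ converges in $A^p_\om$, and $\|f_b\|_{A^p_\om}\lesssim\|b\|_{\ell^p}$. Moreover,
\[
\mu_{f_b}(x)\ge\frac16\sum_{k\ge j}d_k^{1/p'}b_k,\qquad x\in\Omega_j .
\]
\end{lemma}

\begin{proof}
It suffices to treat finitely supported $b$. Apply \eqref{dirichlet} on the sets $2^{-j-1}\pi<|\theta|\le2^{-j}\pi$. Since $2^{-j/p}\min\{2^k,2^j\}\le2^{k/p'}2^{-\eta|j-k|}$ and $(2^kd_k)^{1/p'}=(\om_{2^k})^{-1/p}$, we obtain
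\[
M_p^p(r,f_b)\lesssim\sum_j\bigg(\sum_k2^{-\eta|j-k|}\frac{b_kr^{2^k}}{(\om_{2^k})^{1/p}}\bigg)^p\lesssim\sum_k\frac{b_k^p\,r^{2^k}}{\om_{2^k}} .
\]
Integration gives the norm estimate. If $k\ge j$ and $x\in\Omega_j$, then $\mu_{T_k}(x)\ge2^k/(2^{j+2}+2^{k+1})\ge\frac16$.
\end{proof}

\subsection{Necessity}

Let $\hg$ be bounded, and let $a\ne0$ be finitely supported and nonnegative. With $a_{-1}=a_{-2}=0$, put
\[
b_k=(a_{m-1}+a_{m-2})\Big(\frac{2^md_k}{D_0}\Big)^{1/p},\qquad k\in J_m .
\]
The first inequality in \eqref{mass} gives $\|b\|_{\ell^p}\le2\|a\|_{\ell^p}$. Write $\mu=\mu_{f_b}$. By the second inequality and Lemma~\ref{test},
\[
\mu(x)\gtrsim a_n\Big(\frac{2^n}{D_0}\Big)^{1/p}\sum_{k\in J_{n+1}\cup J_{n+2}}d_k\gtrsim a_nD_j^{1/p'},\qquad x\in\Omega_j,\quad j\in J_n .
\]
The function $\mu$ is a positive combination of the functions $(x+l+1)^{-1}$. Thus $|\mu^{(i)}(x)|\le i!\,(x+1)^{-i}\mu(x)$, and by induction $|(1/\mu)^{(i)}(x)|\le C_i(x+1)^{-i}/\mu(x)$. Hence the multipliers $\lambda_j=a_nD_j^{1/p'}/\mu$, $j\in J_n$, satisfy the hypothesis of Lemma~\ref{square} with $y_j\lesssim1$. Since $\lambda_j*\Delta_j\hg(f_b)=a_nD_j^{1/p'}\Delta_jg'$, part (ii) of that lemma gives
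\[
\Big\|\Big(\sum_na_n^2u_n^2\Big)^{1/2}\Big\|_{L^q_\nu}\lesssim\|\hg(f_b)\|_{A^q_\nu}\lesssim\|\hg\|\,\|a\|_{\ell^p}.
\]
Therefore $\Nn(g)\lesssim\|\hg\|$, and Theorem~\ref{general} is proved.\qed

\section{Proof of Theorem~\ref{main}}\label{pfmain}

\subsection{A discrete form of the condition}

Write $U_n=\|u_n\|_{L^q_\nu}$ and $U=(U_n)_{n\ge0}$.

\begin{lemma}\label{discrete}
Let $\om$ be $p$-admissible, let $\nu$ be any radial weight, and let $q\le s\le\infty$. Then $B_s(g)\asymp\|U\|_{\ell^s}$.
\end{lemma}

\begin{proof}
Let $j_n=\min J_n$, $t_n=r_{j_n+1}$ and $t_{-1}=0$. By Lemma~\ref{blocks},
\[
2^{-n-3}D_0<\hv(t_n)\le2^{-n}D_0,\qquad n\ge0,
\]
and $\hv(0)\le D_0$. So, with respect to $\frac{v(r)}{\hv(r)}\,dr$, the interval $[t_{n-1},t_n]$ has measure at most $\log16$, and $[t_n,t_{n+4}]$ has measure at least $\log2$. As $\|(g')_r\|_{A^q_\nu}$ is nondecreasing in $r$, we have $\Phi_g\lesssim\Phi_g(t_n)$ on the first interval and $\Phi_g\gtrsim\Phi_g(t_n)$ on the second. Thus $B_s(g)\asymp\|(\Phi_g(t_n))_n\|_{\ell^s}$.

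Apply Lemma~\ref{square}(ii) to $F=(g')_{t_{n+1}}$, with $\lambda_j(x)=t_{n+1}^{-x}$ for $j\in J_n$ and $\lambda_j=0$ otherwise. This gives $U_n\lesssim\Phi_g(t_{n+1})$.

Conversely, the $i$-th derivative of $x\mapsto t_n^x$ is $O(2^{-ij}\min\{1,2^{j_n-j}\})$ on $\Omega_j$, because $|\log t_n|\asymp2^{-j_n}$. For $j\in J_m$, Lemma~\ref{blocks} gives
\begin{align*}
\hv(t_n)^{1/p'}\min\{1,2^{j_n-j}\}&\lesssim D_j^{1/p'}2^{(m-n)/p'}\min\{1,2^{n-m}\}\\
&\le D_j^{1/p'}2^{-\eta|m-n|}.
\end{align*}
By Lemma~\ref{square}(i), with $\rho=\min\{1,q\}$,
\[
\Phi_g(t_n)^\rho\lesssim\Big\|\sum_m2^{-\eta|m-n|}u_m\Big\|^\rho_{L^q_\nu}\le\sum_m2^{-\eta\rho|m-n|}U_m^\rho .
\]
Young's inequality in $\ell^{s/\rho}$ completes the proof.
\end{proof}

\subsection{Proof of (i)}

By Theorem~\ref{general} and Lemma~\ref{discrete}, we have to compare $\Nn(g)$ with $\|U\|_{\ell^s}$. For $0<t<\infty$, H\"older's inequality and its converse give
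\begin{equation}\label{holder}
\sup_{\|a\|_{\ell^p}\le1}\|(a_nU_n)\|_{\ell^t}=\|U\|_{\ell^{s(t)}},\qquad\frac1{s(t)}=\Big(\frac1t-\frac1p\Big)_+ .
\end{equation}
If $\nu\in\Sc$, two applications of Proposition~\ref{disjoint} yield
\[
\Big\|\Big(\sum_na_n^2u_n^2\Big)^{1/2}\Big\|^q_{L^q_\nu}\asymp\sum_na_n^q\sum_{j\in J_n}D_j^{q/p'}\|\Delta_jg'\|^q_{A^q_\nu}\asymp\sum_na_n^qU_n^q,
\]
and hence $\Nn(g)\asymp\|U\|_{\ell^s}$.

For arbitrary $\nu$, Minkowski's inequality and the inclusions between the spaces $\ell^t$ show that $\|(\sum a_n^2u_n^2)^{1/2}\|_{L^q_\nu}$ lies between the norms of $(a_nU_n)$ in $\ell^{\max\{2,q\}}$ and in $\ell^{\min\{2,q\}}$. By \eqref{holder},
\begin{equation}\label{twosided}
\|U\|_{\ell^{s(\max\{2,q\})}}\le\Nn(g)\le\|U\|_{\ell^{s(\min\{2,q\})}} .
\end{equation}
Finally, $s(2)=s(q)$ if and only if $q=2$ or $p\le\min\{2,q\}$. This proves (i).

\subsection{Proof of (ii)}

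Now $\nu\notin\Sc$ and $s(2)\ne s(q)=s$. By \eqref{twosided}, the condition $B_s(g)<\infty$ is necessary if $q>2$ and sufficient if $q<2$. To disprove the converses, we use symbols of the form
\begin{equation}\label{lacunary}
g'(z)=\sum_jc_jD_j^{-1/p'}e_j(z),\qquad c_j\ge0 .
\end{equation}
For these, $u_n^2=\sum_{j\in J_n}c_j^2|e_j|^2$.

By Lemma~\ref{weights}(ii), the sets $J_n$ have bounded length. So for each $M$ a sufficiently long set $I$ from Lemma~\ref{overlap} contains $M$ indices that lie in distinct sets $J_n$. Let $c_j=1$ for these indices and $c_j=0$ otherwise. Then
\[
\|U\|_{\ell^s}=M^{1/s},\qquad\Nn(g)\asymp M^{1/s(2)} .
\]
Regard $\|U\|_{\ell^s}$ and $\Nn(g)$ as functions of the sequence $c$. Call the smaller one in \eqref{twosided} $X(c)$ and the larger one $Y(c)$. We have shown that $Y/X$ is unbounded, so there are sequences $c^{(i)}$ with $X(c^{(i)})\le2^{-i}$ and $Y(c^{(i)})\ge i$. The function $X^{\min\{1,q\}}$ is countably subadditive, and $Y$ is nondecreasing in each $c_j$. Therefore $c=\sum_ic^{(i)}$ satisfies $X(c)<\infty=Y(c)$.

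The series \eqref{lacunary} for this $c$ converges in $\D$, because $c_j\le X(c)$, $D_j\ge2^{-j}D_0$, and $(\nu_x)^{1/x}\to1$ as $x\to\infty$. It defines the required symbol.\qed

\section{Proof of Theorem~\ref{one}}\label{pfone}

Here $\nu=\om$ and $q=p$. On $\T$ we define $\gamma_j=2^{-j/p'}|\Delta_jg'|$. By Lemma~\ref{kernel}(i) and (iii), $g\in\Lambda(p,\frac1p)$ if and only if $\sup_j\|\gamma_j\|_{L^p(\T)}<\infty$.

\subsection{Proof of (i)}

Let $2^{k_0}\ge2p$. The location of the spectrum of $\Delta_jg'$ gives
\begin{equation}\label{blocknorm}
\om_{2^{j+k_0}}\|\Delta_jg'\|^p_{H^p}\le\|\Delta_jg'\|^p_{A^p_\om}\le\om_{n_j}\|\Delta_jg'\|^p_{H^p}.
\end{equation}
Hence, for every $j$,
\begin{equation}\label{lower}
\Nn(g)^p\ge D_j^{p-1}\om_{2^{j+k_0}}\|\Delta_jg'\|^p_{H^p}\gtrsim\Big(\frac{D_{j+k_0}}{d_{j+k_0}}\Big)^{p-1}\|\gamma_j\|^p_{L^p(\T)} .
\end{equation}
Since $D_k\ge d_k$, this proves $X^p_\om\subset\Lambda(p,\frac1p)$. If equality holds, apply \eqref{lower} to $g'=\sum_j2^{j/p'}z^{2^j-1}$, for which $\gamma_j\equiv1$. We get $D_k\lesssim d_k$, that is, $\om\in\Mp$.

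Now assume $\om\in\Mp$. Lemma~\ref{weights} and \eqref{blocknorm} give $\sup_nU_n\asymp\sup_j\|\gamma_j\|_{L^p(\T)}$. By Lemma~\ref{discrete}, $B_\infty(g)<\infty$ if and only if $g\in\Lambda(p,\frac1p)$. By Theorem~\ref{main}, this condition describes $X^p_\om$ exactly when $p\le2$ or $\om\in\Sc$. As $\om\in\Dh$, the last condition is equivalent to $\om\in\Dc$.

\subsection{A factorization lemma}

The next lemma is a form of the converse of Schur's test, due to Gagliardo \cite{Ga}; see also \cite{HS}. It was applied to $\hg$ on $H^p$ by Ma \cite{Ma}. We recall the short proof.

\begin{lemma}\label{schur}
Let $2<p<\infty$, $I\subset\{0,1,2,\dots\}$, and $0\le\sigma_j\in L^p(\T)$ for $j\in I$. Then, with constants depending only on $p$,
\[
\sup_{\|a\|_{\ell^p}\le1}\Big\|\Big(\sum_{j\in I}a_j^2\sigma_j^2\Big)^{1/2}\Big\|^p_{L^p(\T)}\asymp\inf\,\sup_{j\in I}\int_\T\sigma_j^p\,h_j^{1-\frac p2}.
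\]
The infimum is over positive Borel functions $h_j$ on $\T$ with $\sum_{j\in I}h_j\le1$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $(\sum a_j^2\sigma_j^2)^{p/2}\le\sum a_j^p\sigma_j^ph_j^{1-p/2}$, which proves one estimate. For the other, let $\tau=p/2$ and $\mathcal Tb=\sum b_j\sigma_j^2$. By homogeneity we may assume that $\mathcal T:\ell^\tau(I)\to L^\tau(\T)$ has norm $\frac12$. The map
\[
(\Psi b)_j=\Big(\int_\T\sigma_j^2(\mathcal Tb)^{\tau-1}\Big)^{\frac1{\tau-1}}
\]
preserves the order of nonnegative sequences, and $\|\Psi b\|_{\ell^\tau}\le\frac12\|b\|_{\ell^\tau}$ by duality. Take a strictly positive $b^0\in\ell^\tau(I)$ and put $b^{k+1}=b^0+\Psi b^k$. These sequences increase to some $b\in\ell^\tau(I)$ with $\Psi b\le b$. Let $h_j=\frac12b_j\sigma_j^2/\mathcal Tb+2^{-j-2}$, with $0/0=0$. Then $\sum h_j\le1$ and
\[
\int_\T\sigma_j^ph_j^{1-\tau}\le2^{\tau-1}b_j^{1-\tau}(\Psi b)_j^{\tau-1}\le2^{\tau-1}.\qedhere
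\]
\end{proof}

\subsection{Proof of (ii)}

Normalize $\om$ so that $\ho(0)=1$. Let $w_j=\ho(r_j)$, so that $w_j\asymp w_{j+1}$, and let
\[
I_m=\{j:2^{-m-1}<w_j\le2^{-m}\},\qquad m\ge0 .
\]
These are intervals of integers, possibly empty or infinite. For a sequence $\sigma=(\sigma_j)$ of nonnegative functions on $\T$, put
\[
Q(\sigma)=\sup_m\sup_{\|a\|_{\ell^p}\le1}\Big\|\Big(\sum_{j\in I_m}a_j^2\sigma_j^2\Big)^{1/2}\Big\|_{L^p(\T)} .
\]
By the Fefferman--Stein theorem \cite{FS}, $\HL$ acts boundedly on $L^p(\T;\ell^2)$. In particular, $Q((\HL\sigma_j)_j)\lesssim Q(\sigma)$.

\smallskip
\emph{Step 1: $\Nn(g)\asymp Q(\gamma)$.} By Lemma~\ref{weights}(ii),
\[
\Nn(g)\asymp\sup_{\|a\|_{\ell^p}\le1}\|G_a\|_{L^p_\om},\qquad G_a=\Big(\sum_ja_j^2w_j^{-2/p}2^{-2j/p'}|\Delta_jg'|^2\Big)^{1/2}.
\]
Let $a$ be supported in $I_m$, and let $k$ be the largest point of its support. By Lemma~\ref{kernel}(ii) and the Fefferman--Stein theorem,
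\[
\Big\|\Big(\sum_ja_j^2\gamma_j^2\Big)^{1/2}\Big\|^p_{L^p(\T)}\lesssim2^{-m}\|G_a(r\,\cdot)\|^p_{L^p(\T)},\qquad r_{k+1}\le r\le1 .
\]
These $r$ have $\om$-measure $w_{k+1}\asymp2^{-m}$. Integration gives $Q(\gamma)\lesssim\Nn(g)$.

Conversely, let $r\in[r_i,r_{i+1})$ with $i\in I_l$, and let $j\in I_m$. Since $w_j\asymp w_{j+1}$,
\[
r^{n_j}\lesssim e^{-2^{j-i-2}}\lesssim\min\{1,w_j/w_i\}\lesssim\min\{1,2^{l-m}\}.
\]
Lemma~\ref{kernel}(iii) and the triangle inequality then give, for any $a$,
\begin{align*}
\|G_a(r\,\cdot)\|_{L^p(\T)}&\lesssim Q(\gamma)\sum_m2^{m/p}\min\{1,2^{l-m}\}\|a\chi_{I_m}\|_{\ell^p}\\
&\le Q(\gamma)\,2^{l/p}\sum_m2^{-\eta|m-l|}\|a\chi_{I_m}\|_{\ell^p}.
\end{align*}
If $\om(\{1\})>0$, there is a last nonempty $I_l$, and this estimate also holds for $r=1$ with that $l$. The radii attached to a given $l$ have $\om$-measure at most $2^{-l}$. Taking $p$-th powers, integrating and summing over $l$, we obtain $\Nn(g)\lesssim Q(\gamma)$.

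\smallskip
\emph{Step 2: sufficiency.} Let $h$ satisfy \eqref{h1} and \eqref{h2}, and put
\[
h_j(\zeta)=\int_{r_{j+1}}^{r_{j+2}}h(t,\zeta)\frac{dt}{1-t},\qquad
\sigma_j(\zeta)=2^{-j/p'}\int_{r_{j+1}}^{r_{j+2}}|g'(t\zeta)|\frac{dt}{1-t}.
\]
Condition \eqref{h1} at $r=r_{\min I_m}$ gives $\sum_{j\in I_m}h_j\lesssim1$, uniformly in $m$. H\"older's inequality with exponents $p$, $\frac{2p}{p-2}$ and $2$ gives
\[
\sigma_j(\zeta)^ph_j(\zeta)^{1-\frac p2}\lesssim2^{-j(p-1)}\int_{r_{j+1}}^{r_{j+2}}|g'(t\zeta)|^ph(t,\zeta)^{1-\frac p2}\frac{dt}{1-t}.
\]
By \eqref{h2} and Lemma~\ref{schur}, $Q(\sigma)<\infty$. Averaging Lemma~\ref{kernel}(i) over $t$ gives $\gamma_j\lesssim\mathcal K_j\star\sigma_j\lesssim\HL\sigma_j$. Hence $Q(\gamma)<\infty$, and $g\in X^p_\om$ by Step~1 and Theorem~\ref{general}.

\smallskip
\emph{Step 3: necessity.} Let $g\in X^p_\om$, so that $Q(\gamma)<\infty$, and put $\gamma_k=0$ for $k<0$. By Lemma~\ref{kernel}(iii),
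\[
\Gamma_j(\zeta):=2^{-j/p'}\max_{0\le t\le r_{j+1}}|g'(t\zeta)|\lesssim\sum_{i\in\mathbb Z}2^{-|i|/p'}\HL\gamma_{j+i}(\zeta).
\]
The set $(I_m+i)\setminus I_m$ has at most $|i|$ elements, so $Q((\gamma_{j+i})_j)\le(1+|i|)Q(\gamma)$. It follows that $Q(\Gamma)<\infty$. Lemma~\ref{schur}, applied to each $I_m$, gives positive functions $h_j$ with
\[
\sum_{j\in I_m}h_j\le1\quad\text{for all }m,\qquad\sup_j\int_\T\Gamma_j^p\,h_j^{1-\frac p2}<\infty .
\]
Define $h(t,\zeta)=h_j(\zeta)$ for $r_j\le t<r_{j+1}$. Then \eqref{h2} holds. If $r_i\le r<r_{i+1}$ and $i\in I_l$, then
\[
\int_r^1h(t,\zeta)\frac{\ho(t)}{1-t}\,dt\le\sum_{j\ge i}w_jh_j(\zeta)\le\sum_{m\ge l}2^{-m}\lesssim w_{i+1}\le\ho(r),
\]
which is \eqref{h1}.\qed

\section{Compact operators}\label{compact}

\begin{theorem}
Assume the hypotheses of Theorem~\ref{main}{\rm(i)}. If $p\le q$, then $\hg:A^p_\om\to A^q_\nu$ is compact if and only if $\Phi_g(r)\to0$ as $r\to1^-$. If $q<p$, it is compact whenever it is bounded.
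\end{theorem}

\begin{proof}
Each condition in the statement implies that $\hg$ is bounded, so we assume this. The dilations $C_tF=F_t$, $0<t<1$, are contractions on $A^q_\nu$, and they are compact by Montel's theorem. As $t\to1^-$ they converge strongly to the identity, and hence uniformly on compact sets. So $\hg$ is compact if and only if $\|\hg-C_t\hg\|\to0$.

The difference $\hg-C_t\hg$ is the generalized Hilbert operator with symbol $G$, where $G'=g'-(g')_t$. By Theorem~\ref{main}, compactness is thus equivalent to $B_s(G)\to0$ as $t\to1^-$. We have $\Phi_G\lesssim\Phi_g$, and $\Phi_G\to0$ locally uniformly on $[0,1)$. Hence $B_s(G)\to0$ if $s<\infty$, by dominated convergence, and also if $s=\infty$ and $\Phi_g(r)\to0$. Conversely,
\[
\Phi_g(r)\lesssim B_\infty(G)+\hv(r)^{1/p'}\|(g')_t\|_{A^q_\nu},
\]
so $B_\infty(G)\to0$ forces $\Phi_g(r)\to0$.
\end{proof}

\section{Further results}\label{further}

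\subsection{Analysis of the admissibility condition}

\begin{proposition}\label{welldefined}
Let $\om$ be a radial weight. If $1<p<\infty$, then every $f\in A^p_\om$ is integrable on $[0,1)$ if and only if $\om$ is $p$-admissible. If $0<p\le1$ and $\om(\{1\})=0$, then some $f\in A^p_\om$ is not integrable on $[0,1)$.
\end{proposition}

\begin{proof}
Let $p>1$. Sufficiency is Lemma~\ref{moments} with $i=j=x=0$. If $\om$ is not $p$-admissible, then $\sum d_k=\infty$, so $\sum d_k^{1/p'}b_k=\infty$ for some nonnegative $b\in\ell^p$. By Lemma~\ref{test}, $f_b\in A^p_\om$ and $\int_0^1f_b=\infty$.

Let $p\le1$, fix an integer $n>1/p$, and put $f_k=2^k(2^{-k}T_k)^n$. Then $\int_0^1f_k\gtrsim1$, while \eqref{dirichlet} gives $\|f_k\|^p_{A^p_\om}\lesssim2^{k(p-1)}\om_{2^k}\to0$. The closed graph theorem completes the proof.
\end{proof}

For $\om\in\Dh$, admissibility is the condition $\int_0^1\ho^{-1/(p-1)}<\infty$ used in \cite{PR}. In general the moments cannot be replaced by the tails. For example, let $x_n=2^{2^n}$ and
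\[
\om=\sum_{n\ge1}x_{n-1}^{1-p}\,\delta_{1-1/x_n}.
\]
Then $\ho^{-1/(p-1)}\asymp x_n$ on $(1-\frac1{x_n},1-\frac1{x_{n+1}})$, so its integral diverges. On the other hand, for $x_n\le x\le x_{n+1}$,
\[
(\om_x)^{-\frac1{p-1}}\lesssim\min\Big\{x_{n-1}4^{\frac x{(p-1)x_n}},\,x_n\Big\}.
\]
Use the first bound for $x\le(p-1)2^{n-3}x_n$ and the second for larger $x$. The integral of $(\om_x)^{-1/(p-1)}x^{-2}$ over $[x_n,x_{n+1}]$ is then $O(x_n^{-1/4}+2^{-n})$. Hence $\om$ is $p$-admissible.

\subsection{Examples}\label{examples}

If $\om\in\Mp$ and $\nu\in\mathcal D$, then Theorem~\ref{main}, Lemmas~\ref{weights} and \ref{discrete} and the analogue of \eqref{blocknorm} for $A^q_\nu$ give
\[
\|\hg\|\asymp\bigg\|\bigg(\frac{\widehat\nu(r_j)^{1/q}}{2^{j/p'}\,\ho(r_j)^{1/p}}\,\|\Delta_jg'\|_{H^q}\bigg)_{j\ge0}\bigg\|_{\ell^s}.
\]
For regular $\om=\nu$ and $q>1$, this is the dyadic form of \cite[Theorem~1]{PR}.

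Next, let $\nu(r)=\exp(-c(1-r)^{-\alpha})$ with $c,\alpha>0$, and put $\theta=\frac\alpha{\alpha+1}$. Laplace's method gives $\log\nu_x\sim-Ax^\theta$ as $x\to\infty$, for some $A>0$. Since $1+3^\theta<2\cdot2^\theta$, the quotient $\nu_x\nu_{3x}/(\nu_{2x})^2$ tends to infinity. It is also continuous and larger than $1$ on $[1,\infty)$. Thus $\nu\in\Sc$, and Theorem~\ref{main}(i) applies to these non-doubling targets for all exponents.

Finally, we consider the regular weights outside $\Mp$ studied in \cite{No}. Let $\ell(r)=\log\frac e{1-r}$.

\begin{corollary}
Let $1<p<\infty$, $\gamma>p-1$ and $\beta\in\mathbb R$, and let
\[
\om(r)=(1-r)^{p-2}\ell(r)^\gamma,\qquad\nu(r)=(1-r)^{p-2}\ell(r)^\beta .
\]
Then $\hg:A^p_\om\to A^p_\nu$ is bounded if and only if $\|(g')_r\|^p_{A^p_\nu}=O(\ell(r)^{\gamma+1-p})$. In particular, $\mathcal H:A^p_\om\to A^p_\nu$ is bounded if and only if $\gamma-\beta\ge p$.
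\end{corollary}

\begin{proof}
Both weights belong to $\mathcal D$, and $\hv(r)^{p-1}\asymp\ell(r)^{p-1-\gamma}$. The first claim is therefore Theorem~\ref{main}(i). For $g'(z)=\frac1{1-z}$,
\[
\|(g')_r\|^p_{A^p_\nu}\asymp\int_0^1\frac{\nu(t)\,dt}{(1-rt)^{p-1}}\asymp1+\int_0^r\frac{\ell(t)^\beta}{1-t}\,dt .
\]
Since $\gamma+1-p>0$, this is $O(\ell(r)^{\gamma+1-p})$ exactly when $\beta+1\le\gamma+1-p$.
\end{proof}

The statement on $\mathcal H$ is \cite[Theorem~1.1]{No}, except in the case $p>2$, $\gamma-\beta=p$, which is conjectured there.

\end{document}
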